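\documentclass[a4paper,11pt]{article}
\usepackage{jcappub}
\usepackage{amsmath,amssymb}

\newcommand{\dd}{{\rm d}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ps}{\partial_*}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Non-linear response of DBI screened objects and the limits of their resilience}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{A point source screened by a Dirac-Born-Infeld (DBI) scalar in $d\geq3$ space dimensions has no linear static response in the multipoles $\ell=d+n(d-1)$, $n=0,1,2,\dots$. It has been conjectured that these zeros persist at the full non-linear level. We compute the response beyond linear order and show that they do not. We obtain the quadratic response of any three multipoles, in any dimension, as a single product of Gamma functions. The zeros survive at second order if and only if $d$ is odd. They are then lifted at third order, for every multipole in the series, and the resulting coefficients are unambiguous and do not run. In three dimensions we show that a generic tide with a single odd $\ell\geq3$ induces a moment of the same $\ell$, and we give the exact value for an axisymmetric octupole. The results also hold for the electric polarisabilities of a Born-Infeld charge.}

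\maketitle

\section{Introduction}

Love numbers measure the multipole moments that a body acquires in an external tidal field. For four-dimensional black holes the linear static ones vanish, a fact tied to ladder symmetries of the perturbation equations~\cite{Hui} (see \cite{Review} for a review). Whether such zeros survive the non-linearities of the theory is a separate question. For Schwarzschild black holes they survive at quadratic order~\cite{Riva,Iteanu} and, for axisymmetric tides, at all orders~\cite{Combaluzier,Kehagias}. Very recently Bucciotti found non-zero cubic Love numbers~\cite{Bucciotti}, and Zhang related the cubic response to a resonance at third order in the tide~\cite{Zhang}.

Screened point sources provide a non-gravitational version of this problem. Chru\'sci\'nski and Kijowski computed the linear polarisabilities of a Born-Infeld charge~\cite{CK}. They noticed the zeros at $\ell=3$ and $\ell=5$ and cautioned that these hold in the linear approximation. Beltr\'an Jim\'enez, Bettoni and Brax showed that all odd $\ell\geq3$ have this property and that it comes with a ladder structure~\cite{BBB1}. In \cite{BBB2} they extended the analysis to the DBI scalar in $d$ space dimensions and found two series of zeros, whose union is
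\be
\ell=d+n(d-1),\qquad n=0,1,2,\dots
\label{eq:resilient}
\ee
We will call these multipoles \emph{resilient}. They left the higher orders open, and conjectured that the enhanced symmetry of DBI could preserve the zeros at full non-linear order. Meert and Nastase have since found similar zeros for the opposite sign of the DBI action~\cite{Meert}. All of these calculations are linear in the tide.

In this work we go to second and third order. We first obtain the quadratic response in closed form for arbitrary multipoles and dimension, Eq.~\eqref{eq:beta}. We then determine the order at which resilience is lost. In even $d$, every resilient multipole responds at second order, Eq.~\eqref{eq:even}. In odd $d$, resilient tides induce no response at second order, but every resilient multipole responds at third order, Eq.~\eqref{eq:bbar}. The conjectured persistence is therefore false in every dimension $d\geq3$. In $d=3$ a single generic tide with any odd $\ell\geq3$ is enough, Eq.~\eqref{eq:pure}. As usual for Love numbers, all statements concern the coefficients of the expansion in the tidal amplitude.

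The paper is organised as follows. In Sec.~\ref{sec:model} we introduce a variable in which the perturbation equations have polynomial coefficients at all orders. Sections \ref{sec:quad} and \ref{sec:cubic} deal with the quadratic and cubic responses, and we conclude in Sec.~\ref{sec:disc}. The radial integrals and angular sums are evaluated in Appendices \ref{app:radial} and \ref{app:angular}.

\section{DBI screened objects}
\label{sec:model}

\subsection{The model}

Let $u$ be the DBI field in units of its maximal gradient. Away from the source, static configurations extremise
\be
\int\dd^dx\left(1-\sqrt{1-\partial_iu\,\partial_iu}\right).
\ee
This also describes Born-Infeld electrostatics, with $u$ the electric potential. Geometrically, the graph of $u$ is a maximal hypersurface in $(d+1)$-dimensional Minkowski space~\cite{Gibbons}. We set the screening radius $r_s$ to one and use the abbreviations
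\be
m=d-1,\qquad N=d\,m,\qquad y=\sqrt{1+r^{2m}},\qquad z=y^2-1 .
\ee
The field $u_0$ of a point source at the origin satisfies $\dd u_0/\dd r=1/y$ and $u_0(0)=0$. At large distances it tends to
\be
u_\infty=\frac{1}{\sqrt\pi}\,\Gamma\Big(1+\frac1{2m}\Big)\Gamma\Big(\frac12-\frac1{2m}\Big),
\ee
which equals $\Gamma(1/4)^2/(4\sqrt\pi)\approx1.854$ for $d=3$.

A tide is a perturbation that grows as $\epsilon\, r^\ell Y(\hat n)$, where $Y$ is a spherical harmonic of degree $\ell$. We write $\lambda_\ell=\ell(\ell+d-2)$, or simply $\lambda$, for its eigenvalue. We expand $u=u_0+u^{(1)}+u^{(2)}+\cdots$ in the amplitudes $\epsilon$ and impose two conditions. Each $u^{(k)}$ tends to zero at the source, and no further tide is switched on for $k\geq2$. The response in the multipole $L$ is the coefficient of $r^{2-d-L}$ at large $r$.

\subsection{Static perturbations}

Following the usual practice for minimal hypersurfaces (see e.g.~\cite{FP}), we displace the background along its normal. With a convenient normalisation of the displacement $h(y,\hat n)$, the perturbed graph is
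\be
\vec x=r(1+h)\,\hat n,\qquad u=u_0(r)+r\,y\,h .
\label{eq:graph}
\ee
From now on primes denote $\dd/\dd y$, while $\nabla$ and $\Delta$ act on the unit sphere. We define
\be
\ps=mz\frac{\dd}{\dd y}=y\,r\frac{\dd}{\dd r},\qquad e=e[h]=\ps h+d\,y\,h .
\ee
Then $\ps|\vec x|=r[y(1-mh)+e]$ and $\ps u=r[1-mh+ye]$. With $\theta=\dd y/(mz)$, the induced metric is
\be
r^2\Big[z(1-mh)^2\theta^2+(1+h)^2\dd\Omega^2-z\big(e\,\theta+\nabla h\cdot\dd\hat n\big)^2\Big].
\ee
Its volume element is $m^{-1}wF\,\dd y\,\dd\Omega$, where $w=|z|^{1/2m}$ and
\be
F=(1-mh)(1+h)^m\sqrt{1-\frac{e^2}{(1-mh)^2}-\frac{z|\nabla h|^2}{(1+h)^2}}\;.
\label{eq:F}
\ee
Writing $\Theta=e^2+z|\nabla h|^2$, the expansion $1-F=\mE_2+\mE_3+\mE_4+\cdots$ reads
\begin{align}
\mE_2&=\tfrac12\big(\Theta+Nh^2\big),\nonumber\\
\mE_3&=h\big(me^2-z|\nabla h|^2\big)+\tfrac13N(m-1)h^3,\label{eq:E}\\
\mE_4&=\tfrac18\Theta^2+\tfrac12h^2\Big[\big(3m^2-\tfrac N2\big)e^2+\big(3-\tfrac N2\big)z|\nabla h|^2\Big]+\tfrac18N(m-1)(m-2)h^4.\nonumber
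\end{align}
With the weight $w$, radial total derivatives take the form
\be
\mD f\equiv\ps f+(2m+1)yf=\frac mw\,(wzf)'.
\ee
We use $\simeq$ for equality up to such terms and angular divergences. The variation of $\mE_2$ is $-z\mL h$, where
\be
\mL=D+\Delta,\qquad D=m^2\left[z\frac{\dd^2}{\dd y^2}+(2g+1)y\frac{\dd}{\dd y}\right]+2N,\qquad g=\frac32+\frac1{2m}.
\ee

The full Euler-Lagrange expression is also divisible by $z$. Indeed, at $y=\pm1$ we have $e=d\,yh$, and the expression reduces to $F_h-myF_e$. This is proportional to
\be
(1-mh)^2-e^2-(1-mh)(1+h)+(1+h)ye,
\ee
which vanishes for that value of $e$. At each order we therefore have
\be
\mL h^{(k)}=S^{(k)},
\label{eq:hierarchy}
\ee
where $S^{(k)}$ is a polynomial in $y$, in the lower orders and in their derivatives.

Solving \eqref{eq:graph} for $u(\vec x)$ gives
\be
u^{(1)}=\frac{rz}{y}h^{(1)},\qquad
u^{(2)}=\frac{rz}{y}h^{(2)}-h^{(1)}r\partial_ru^{(1)}-\frac12\big(h^{(1)}\big)^2r^2\partial_r^2u_0 .
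\label{eq:u2}
\ee
In general, $u^{(k)}-rzh^{(k)}/y$ equals $r$ times a polynomial in the lower orders and their derivatives, with coefficients polynomial in $y$ and $1/y$. The homogeneous solutions of \eqref{eq:hierarchy} are either analytic at $y=1$ or behave as $z^{-1-1/2m}$. The second kind gives a non-zero value of $u^{(k)}$ at $r=0$. The condition at the source is thus that $h^{(k)}$ be analytic at $y=1$. For $k=1$ this is the regularity condition of \cite{BBB2}.

\subsection{Linear response}

Let $h^{(1)}=\epsilon\,p(y)Y$, so that $Dp=\lambda p$. In terms of $\kappa=(2\ell+d-2)/(2m)$ we have $\lambda=m^2(\kappa^2-g^2)+2N$, and the regular solution is
\be
p=\frac{2^{g-\kappa}\,\Gamma(g)\Gamma(g+\kappa)}{\Gamma(2g)\Gamma(\kappa)}\,F_\kappa(y),\qquad
F_\kappa={}_2F_1\Big(g+\kappa,g-\kappa;g+\tfrac12;\tfrac{1-y}2\Big).
\label{eq:p}
\ee
For non-integer $\kappa$, the connection formula gives at large $y$
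\be
p=y^{\kappa-g}\big[1+O(y^{-2})\big]+\alpha\,y^{-\kappa-g}\big[1+O(y^{-2})\big],\qquad
\alpha=\frac{\Gamma(-\kappa)\Gamma(g+\kappa)}{4^{\kappa}\,\Gamma(\kappa)\Gamma(g-\kappa)} .
\label{eq:alpha}
\ee
By \eqref{eq:u2}, the two series start with $r^\ell$ and $\alpha\,r^{2-d-\ell}$ in $u^{(1)}$. The coefficient in \cite{BBB2} is defined through the radial derivative and equals $-(\ell+d-2)\alpha/\ell$.

The zeros of $\alpha$ lie at $\kappa=g+n$, which is the series \eqref{eq:resilient}. There $p$ is the monic Gegenbauer polynomial of degree $n$ and index $g$. These values of $\kappa$ are never integers, and the zeros are simple:
\be
\dot\alpha_\ell\equiv\frac{\dd\alpha}{\dd\lambda}\bigg|_{\kappa=g+n}=-\frac{\pi\,n!\,\Gamma(2g+n)}{2m^2\,4^{\kappa}\cos\frac{\pi}{2m}\;\Gamma(\kappa+1)^2}<0 .
\label{eq:adot}
\ee

\subsection{Polynomial sources}
\label{sec:poly}

Suppose that all the tides are resilient and that $h^{(1)},\dots,h^{(k-1)}$ are polynomials in $y$. Then so is $S^{(k)}$. We can study it on the interval $-1\leq y\leq1$, where the Gegenbauer polynomials are orthogonal with weight $-zw=(1-y^2)^{g-1/2}$. An overbar will denote the average over the sphere, and
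\be
\av{f}=\int_{-1}^1w\,\overline f\,\dd y .
\ee
Total derivatives of polynomials drop out of $\av{\cdot}$.

For a non-resilient multipole $L$, the operator $D-\lambda_L$ is invertible on polynomials, and \eqref{eq:hierarchy} has a polynomial solution. A polynomial $h$ contributes to $u$ only powers $r^{1+jm}$, $j\in\mathbb Z$, without logarithms. When $r_s$ is restored, these multiply integer powers of the charge $r_s^m$. We refer to such terms as the \emph{dressing} of the tide.

For a resilient multipole $\ell$, the source may contain a resonant part $p(y)\,b(\hat n)$. Here $b$ is the harmonic of degree $\ell$ such that
\be
\av{zp^2}\;\overline{Zb}=\av{z\,pZ\,S^{(k)}}
\label{eq:b}
\ee
for all harmonics $Z$ of that degree. Differentiating $Dp=\lambda p$ gives $(D-\lambda)\partial_\lambda p=p$. The regular solution in this multipole is therefore $b\,\partial_\lambda p$ plus a polynomial. Using \eqref{eq:alpha} with $\alpha=0$, we obtain
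\be
u^{(k)}\supset\dot\alpha_\ell\;b(\hat n)\,r^{2-d-\ell}.
\label{eq:response}
\ee

This coefficient is unambiguous. Its exponent $2-d-\ell=-(n+2)m$ is a multiple of $m\geq2$, so it cannot be confused with a dressing term. The growing series in $\partial_\lambda p$ contains only the powers $r^{1+jm}$, possibly multiplied by $\log r$. Thus the amplitude of the tide runs, but redefining it only adds a multiple of the polynomial $p$. Hence \emph{a resilient multipole responds at order $k$ if and only if $b\neq0$, and the response does not run.}

\section{Quadratic responses}
\label{sec:quad}

\subsection{General formula}

The radial derivatives in $\mE_3$ can be removed by a field redefinition. We have
\be
-zh^2\mL h\simeq e\,(2he-d\,yh^2)+2zh|\nabla h|^2+Nh^3,\qquad 3yh^2e\simeq(2z+m+2)h^3,
\ee
where the second relation comes from $\mD(yh^3)$. It follows that
\be
\mE_3\simeq-\frac m2zh^2\mL h+d\,z\,h\Big(\frac m3h^2-|\nabla h|^2\Big).
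\label{eq:E3}
\ee
The substitution $h=\psi-m\psi^2/2$ cancels the first term. The second-order equation becomes
\be
\mL\psi^{(2)}=s\big[\psi^{(1)}\big],\qquad s[\psi]=d\big(m\psi^2+|\nabla\psi|^2+2\psi\Delta\psi\big).
\label{eq:second}
\ee

Take two tides, $\psi^{(1)}=\epsilon_1p_1Y_1+\epsilon_2p_2Y_2$, with degrees $\ell_1$ and $\ell_2$. In this section $\lambda_i$, $\kappa_i$ and $p_i$ refer to $\ell_i$. Let $(\cdot)_L$ denote the projection on degree $L$. Since $2\nabla Y_1\cdot\nabla Y_2=(\Delta+\lambda_1+\lambda_2)Y_1Y_2$, the cross term of degree $\ell_3$ in $\psi^{(2)}$ is $\epsilon_1\epsilon_2f(y)(Y_1Y_2)_{\ell_3}$, with
\be
(D-\lambda_3)f=-d\,(\lambda_1+\lambda_2+\lambda_3-2m)\,p_1p_2 .
\label{eq:f}
\ee
For a single tide the same holds with $\epsilon_1\epsilon_2$ replaced by $\epsilon^2/2$.

The source generates the powers $y^{\pm\kappa_1\pm\kappa_2-2g-2j}$, $j\geq0$, in $f$. The remaining terms in \eqref{eq:u2} involve the same powers, times $rz/y$. Let us assume that the $\kappa_i$ are not integers, which is automatic for odd $d$. Let us also assume that the triple is \emph{non-resonant}, meaning that none of these powers equals $y^{\pm\kappa_3-g}$. The absence of a new tide then removes $y^{\kappa_3-g}$ from $f$. The coefficient $\beta$ of $y^{-\kappa_3-g}$ is the quadratic response,
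\be
u^{(2)}\supset\epsilon_1\epsilon_2\,\beta_{\ell_1\ell_2\ell_3}\,(Y_1Y_2)_{\ell_3}\,r^{2-d-\ell_3}.
\ee

To find it we use Green's identity,
\be
\int_1^{R}z^{g-1/2}p_3(D-\lambda_3)f\,\dd y=m^2z^{g+1/2}\big(p_3f'-p_3'f\big)\Big|_{y=R}.
\ee
The $R$-independent term on the right is $-2m^2\kappa_3\beta$. On the left, dropping the powers of $R$ amounts to continuing the integral up to infinity analytically in the $\kappa_i$. That integral was computed by Bros, Epstein, Gaudin, Moschella and Pasquier. Their Eqs.~(1) and (2) in \cite{Bros}, with their complex dimension set to $2g+1$, state that
\be
\int_1^\infty z^{g-1/2}F_{\kappa_1}F_{\kappa_2}F_{\kappa_3}\,\dd y=\frac{\Gamma(2g)^3}{2^{2g+1}\Gamma(g)^4}\,
\frac{\prod_{\pm,\pm,\pm}\Gamma\big(\frac{g\pm\kappa_1\pm\kappa_2\pm\kappa_3}2\big)}{\prod_i\Gamma(g+\kappa_i)\Gamma(g-\kappa_i)}
\ee
for imaginary $\kappa_i$, and hence throughout $\sum_i|{\rm Re}\,\kappa_i|<g$. The product in the numerator has eight factors. With the normalisation \eqref{eq:p} we arrive at
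\be
\boxed{\;\beta_{\ell_1\ell_2\ell_3}=\frac{d\,(\lambda_1+\lambda_2+\lambda_3-2m)}{2^{\,\kappa_1+\kappa_2+\kappa_3+2-g}\,m^2\kappa_3\,\Gamma(g)}\;
\frac{\prod_{\pm,\pm,\pm}\Gamma\big(\frac{g\pm\kappa_1\pm\kappa_2\pm\kappa_3}2\big)}{\prod_i\Gamma(\kappa_i)\Gamma(g-\kappa_i)}\;}
\label{eq:beta}
\ee
The resonant triples are exactly the poles of the numerator. Away from them, $\beta$ vanishes whenever one of the three multipoles is resilient.

Two exact solutions test this formula. A tide with $\ell_1=0$ shifts the asymptotic value of $u$, so it changes $r_s$ by $\epsilon_1/u_\infty$. Since $\alpha\propto r_s^{2\ell+d-2}$, we must have $\beta_{0\ell\ell}=(2\ell+d-2)\alpha/u_\infty$. Equation \eqref{eq:beta} reduces to this by the duplication formula. A uniform gradient $v$ is instead produced by boosting the graph of $u_0$. Seen from far away, this displaces the source by $vu_\infty$, which in $d=3$ generates the quadrupole $-v^2u_\infty^2P_2(\cos\vartheta)/r^3$. Accordingly, \eqref{eq:beta} gives $\beta_{112}=-3u_\infty^2$.

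\subsection{Diverging response: logarithmic running}

In $d=3$ we have $g=7/4$ and $\kappa=(2\ell+1)/4$. The projection $(Y_1Y_2)_{\ell_3}$ requires an even sum $\ell_1+\ell_2+\ell_3$ and the triangle inequalities. The only factor in \eqref{eq:beta} that can then diverge is $\Gamma\big((2-\ell_1-\ell_2-\ell_3)/4\big)$. The formula thus applies as it stands when the sum is a multiple of four.

For the other even sums the source resonates with the decaying solution, but not with the growing one, so $f$ remains analytic in $\kappa_1$. The pole of $\beta$ then cancels against the coefficient of the colliding power. This leaves the term $-m\,({\rm Res}_{\kappa_1}\beta)\,r^{2-d-\ell_3}\log r$. For instance, two quadrupoles give
\be
u^{(2)}\supset-\frac{147}5\,\epsilon_1\epsilon_2\,(Y_1Y_2)_2\,\frac{\log r}{r^3}.
\ee
The quadratic response therefore runs in three dimensions, where the linear one never does.

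\subsection{Resilient tides}
\label{sec:resquad}

Let us first take $d$ even. We combine a resilient tide $\epsilon_2\,pZ$ of degree $\ell$ with the lowest resilient tide $\epsilon_1Y$, which has degree $d$, radial function $1$ and eigenvalue $2N$. For $\ell_3=\ell$, the right-hand side of \eqref{eq:f} is $-2d(\lambda+N-m)p$, which is purely resonant. From \eqref{eq:response},
\be
u^{(2)}\supset-2d\,(\lambda+N-m)\,\dot\alpha_\ell\;\epsilon_1\epsilon_2\,(YZ)_\ell\,r^{2-d-\ell}.
\label{eq:even}
\ee
Since $d$ is even and $d\leq2\ell$, the projection $(YZ)_\ell$ is non-zero for zonal harmonics about a common axis, by Dougall's formula \eqref{eq:dougall}. \emph{In even dimension, every resilient multipole responds at second order.}

Now let $d$ be odd. All resilient multipoles are then odd, so any two of them source only even $L$, which are not resilient. Equation \eqref{eq:second} has a polynomial solution. It contains no new tide, because $r^L$ is an even power and all the powers $r^{1+jm}$ are odd. It is therefore the required solution, and $u^{(2)}$ is pure dressing.

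If $m$ does not divide $L$, the power $r^{2-d-L}$ is simply absent. If $m$ divides $L$, as always happens in $d=3$, it may occur in the dressing. The two are then separated by continuation in $L$, as is customary for black holes~\cite{Charalambous}. The solution stays polynomial for generic $L$, so the response is again zero. \emph{In odd dimension, resilient tides induce no response at second order.}

The monopole part of the polynomial solution might shift the charge at order $\epsilon^2$. Such a shift is undone by a dilation of $(\vec x,u)$, which changes $u^{(3)}$ only by dressing terms. It does not affect what follows.

\section{Cubic responses}
\label{sec:cubic}

In this section $d$ is odd and all the tides are resilient.

\subsection{The quartic functional}

Both $\psi^{(1)}$ and $\psi^{(2)}=\mL^{-1}s$ are polynomials, so Sec.~\ref{sec:poly} applies at third order. Let $\tilde\mE_4$ be the quartic term of the Lagrangian in the variable $\psi$. The third-order equation is obtained by varying $\tilde\mE_4+z\psi^{(2)}s[\psi]$ at $\psi=\psi^{(1)}$, with $\psi^{(2)}$ fixed, and equating the result to $z\mL\psi^{(3)}$. Since $z\mL$ is symmetric, \eqref{eq:b} becomes
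\be
\av{zp^2}\,\overline{Zb}=\frac{\dd}{\dd t}\mQ\big[\psi^{(1)}+t\,pZ\big]\Big|_{t=0},\qquad
\mQ[\psi]=\Big\langle\tilde\mE_4+\frac12\,z\,s\,\mL^{-1}s\Big\rangle .
\label{eq:Q}
\ee
The cubic response is thus the gradient of one quartic form. This form is only needed on resilient linear solutions, so we may use $\mL\psi=0$ to simplify it.

Writing $\chi=-m\psi^2/2$, Eq.~\eqref{eq:E3} gives $\tilde\mE_4\simeq\mE_4[\psi]-\mE_2[\chi]+zs\chi$ on such solutions. Explicitly,
\begin{align}
\tilde\mE_4\simeq{}&\frac{\Theta^2}8+\frac{m(3m-1)}4\psi^2e^2+\frac{mN}2y\psi^3e+\frac{6+9N-2m^2}4\,z\psi^2|\nabla\psi|^2\nonumber\\
&+\frac N8\big(2-3m-Ny^2-4mz\big)\psi^4 ,
\end{align}
where $e$ and $\Theta$ are evaluated on $\psi$. From $\mD(y\psi^4)\simeq0$ and $z\psi^3\mL\psi=0$ we obtain
\be
y\psi^3e\simeq\frac{2m+3+(m+3)z}4\,\psi^4,\qquad
\psi^2e^2\simeq\frac d6\big[3+(m+3)z\big]\psi^4-z\psi^2|\nabla\psi|^2 ,
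\ee
and hence
\be
\tilde\mE_4\simeq\frac{\Theta^2}8+\frac{d(2m+3)}2\,z\psi^2|\nabla\psi|^2+\frac N{24}\big[3d^2+(3m^2+2m-3)z\big]\psi^4 .
\label{eq:E4}
\ee

\subsection{Arbitrary odd dimension}

We take again $\psi^{(1)}=\epsilon_1Y+\epsilon_2\,pZ$, with $Y$ of degree $d$, $\overline{Y^2}=1$, and $Z$ of any resilient degree $\ell$. At order $\epsilon_1^2\epsilon_2$, the harmonic $b$ of degree $\ell$ is $\epsilon_1^2\epsilon_2\,\mathsf BZ$ for some linear map $\mathsf B$. Thus $\epsilon_1^2\dot\alpha_\ell\mathsf B$ is the matrix of Love numbers that the first tide induces in the multipole $\ell$. We will compute the mean eigenvalue $\bar b_\ell$ of $\mathsf B$.

Let $I_k=\av{z^kp^2}$. By \eqref{eq:Q}, $\bar b_\ell=2W/I_1$, where $W$ is the coefficient of $\epsilon_1^2\epsilon_2^2$ in $\mQ$, averaged over an orthonormal basis of harmonics $Z$. Under this average, at each point of the sphere,
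\be
Z^2\to1,\qquad Z\nabla_aZ\to0,\qquad\nabla_aZ\nabla_bZ\to\lambda\,\delta_{ab}/m .
\label{eq:averages}
\ee
There are three contributions to $W$.

The first comes from \eqref{eq:E4}. With $e=e[p]$ and $\overline{|\nabla Y|^2}=2N$, it is
\begin{align}
W_1={}&\Big\langle\frac14(d^2y^2+2Nz)(e^2+\lambda zp^2)+\frac12d^2y^2e^2+d\,\lambda z^2p^2\Big\rangle\nonumber\\
&+\frac{d(2m+3)}2(\lambda+2N)I_1+\frac N4\big[3d^2I_0+(3m^2+2m-3)I_1\big].
\end{align}
Inserting \eqref{eq:e2}, the integral $I_0$ cancels and
\be
W_1=\Big[\frac{d(m+2)}2\lambda+\frac N4(16m^2+15m+3)\Big]I_1+\Big[\frac N4(5m+3)(3m-1)-\frac{d(m-1)}2\lambda\Big]I_2 .
\ee

The second pairs the $\epsilon_1^2$ and $\epsilon_2^2$ terms of $s$. The latter averages to the monopole $d(m-\lambda)p^2$. The monopole part of the former is the constant $d(m-2N)$, on which $D=2N$. Therefore
\be
W_2=\frac{d(2m+1)}2(\lambda-m)I_1 .
\ee

The third pairs the $\epsilon_1\epsilon_2$ term of $s$ with itself. Its component of degree $L$ is $-d(\lambda_L+\tau)\,p\,(YZ)_L$, with $\tau=\lambda+2N-2m$. Let $G_L$ be the average over $Z$ of the squared norm of $(YZ)_L$. Appendix \ref{app:angular} shows that $\sum G_L=1$ and $\sum G_L\lambda_L=\lambda+2N$. Using
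\be
\frac{(\lambda_L+\tau)^2}{M-\lambda_L}=-(\lambda_L+M+2\tau)+\frac{(M+\tau)^2}{M-\lambda_L}
\label{eq:division}
\ee
with $M=\lambda$, we find
\be
W_3=\frac{d^2}2\sum_LG_L\frac{(\lambda_L+\tau)^2}{\lambda-\lambda_L}\,I_1=d^2\Big[2(\lambda+N-m)^2\sigma-(2\lambda+3N-2m)\Big]I_1,
\ee
where $\sigma=\sum_LG_L/(\lambda-\lambda_L)$.

Adding the three pieces and setting $\xi=-I_2/I_1$, we obtain
\be
\boxed{\;
\begin{aligned}
\bar b_\ell={}&-d\,\lambda\big[d-(m-1)\xi\big]-\frac N2\big[(5m+3)(3m-1)\xi-(4m^2-5m-3)\big]\\
&+4d^2(\lambda+N-m)^2\,\sigma .
\end{aligned}\;}
\label{eq:bbar}
\ee
The appendices show that $1/2<\xi<1$ and $\sigma\leq0$. The first bracket therefore exceeds $2$, and the second exceeds $(7m^2+14m+3)/2$. So $\bar b_\ell<0$, and the mean induced Love number $\epsilon_1^2\dot\alpha_\ell\bar b_\ell$ is strictly positive. \emph{In odd dimension, every resilient multipole responds at third order.} This holds for any non-zero real tide $Y$ of degree $d$.

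In three dimensions $\sigma=0$ and $\xi=(2\lambda+3)/(4\lambda-15)$, so that
\be
\bar b_\ell=-30\,\frac{\lambda^2+7\lambda+24}{4\lambda-15},\qquad\lambda=\ell(\ell+1),\qquad\ell=3,5,7,\dots
\label{eq:bbar3}
\ee

\subsection{A single tide in three dimensions}

In $d=3$ the auxiliary tide can be dispensed with. Take $\psi^{(1)}=\epsilon\,pY$, with $Y$ real and of odd degree $\ell\geq3$. Let $J_k=\av{z^kp^4}$, and let $\mN_L$ be the squared norm of $(Y^2)_L$. We use $\overline{Y^2|\nabla Y|^2}=\lambda\overline{Y^4}/3$ and the integrals \eqref{eq:four}. Then \eqref{eq:Q} and \eqref{eq:E4} give
\begin{align}
\mQ[pY]={}&\frac{J_2}8\,\overline{|\nabla Y|^4}+\Big[\frac{11(17\lambda-18)}{48}J_1+\frac{14\lambda^2-61\lambda+18}{144}J_2\Big]\overline{Y^4}\nonumber\\
&+\frac98\sum_L\mN_L\,(\lambda_L+2\lambda-4)^2\,\av{zp^2(D-\lambda_L)^{-1}p^2}.
\label{eq:Qpure}
\end{align}

To show that this quartic form is not identically zero, we average it over an isotropic Gaussian distribution of $Y$ with unit variance at each point. Wick's theorem and \eqref{eq:averages} give
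\be
\overline{Y^4}\to3,\qquad\overline{|\nabla Y|^4}\to2\lambda^2,\qquad\mN_L\to\delta_{L0}+2G_L,
\ee
where now $P_\ell^2=\sum_LG_LP_L$. By \eqref{eq:Dinv}, the $\delta_{L0}$ term in the second line of \eqref{eq:Qpure} contributes
\be
\frac{\lambda-2}{32}\big[(5-16\lambda)J_2-33J_1\big].
\ee

For the $G_L$ term, we expand $p^2$ in Gegenbauer polynomials. Their eigenvalues are $M=k(k+1)$, with $k$ odd and $3\leq k\leq2\ell-3$. We apply \eqref{eq:division} with $\tau=2\lambda-4$. The pole term sums to zero by Din's identity \eqref{eq:din}. With $\sum G_L\lambda_L=2\lambda$ and \eqref{eq:pDp}, what remains is
\be
-\frac94\av{zp^2(D+6\lambda-8)p^2}=-\frac32(11\lambda-18)J_1 .
\ee
The Gaussian average is therefore
\be
\boxed{\;\mathbb E\,\mQ[pY]=\frac{(\lambda-2)(4\lambda-3)J_2-3(187\lambda-534)J_1}{96}>0\;}
\label{eq:pure}
\ee
The sign follows from $J_2>0>J_1$ and $\lambda\geq12$. Since \eqref{eq:Q} gives $\overline{Yb}=4\epsilon^3\mQ[pY]/I_1$, \emph{every tide of odd degree $\ell\geq3$ that lies outside the zero set of a non-zero quartic polynomial induces a moment of degree $\ell$ at order $\epsilon^3$.}

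For the octupole, $p=1$, $\lambda=12$, $J_1=I_1$ and $J_2=-9I_1/11$. Both $4\,\mathbb E\mQ/I_1$ and \eqref{eq:bbar3} then equal $-2520/11$, as Wick's theorem requires. For an individual octupole we use $\overline{Y^4}=\sum\mN_L$ and $\overline{|\nabla Y|^4}=\sum(12-\lambda_L/2)^2\mN_L$ in \eqref{eq:Qpure} to get
\be
\frac{\mQ}{I_1}=58\,\mN_0+\frac{13525}{88}\mN_2-\frac{2092}{11}\mN_4-\frac{51571}{440}\mN_6 .
\ee
The axisymmetric tide $Y=P_3(\cos\vartheta)$ has
\be
(\mN_0,\mN_2,\mN_4,\mN_6)=\Big(\frac1{49},\frac{16}{2205},\frac{36}{5929},\frac{10000}{693693}\Big),
\ee
so $\mQ/I_1=-6/11$. By axisymmetry, $b=-\frac{168}{11}\epsilon^3P_3$. Equation \eqref{eq:adot} gives $\dot\alpha_3=-5u_\infty/147$. Restoring $r_s$, the tide $\epsilon\,r^3P_3$ therefore induces
\be
u\supset\frac{10\,\Gamma(1/4)^2}{77\sqrt\pi}\;\epsilon^3\,r_s^{11}\,\frac{P_3(\cos\vartheta)}{r^4}.
\label{eq:octupole}
\ee

\section{Discussion and conclusions}
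\label{sec:disc}

We have extended the static response of DBI screened objects beyond linear order. The quadratic response is given by the single formula \eqref{eq:beta}. The zeros found in \cite{BBB2} are lifted for every resilient multipole, at second order in even dimension and at third order in odd dimension. Whatever role the enhanced symmetry of DBI plays at linear order, it does not protect them non-linearly. In particular, a Born-Infeld charge can be polarised in all its odd multipoles, in line with the caution expressed in \cite{CK}.

The mechanism is the same in all cases. Resilient solutions are polynomials in $y$, and the field equations preserve polynomials until a source resonates with a resilient mode. The resonance acts as a small shift of $\ell(\ell+d-2)$, which moves the linear response off its zero. In odd dimension, parity postpones this by one order.

The pattern in $d=3$, with zeros at first and second order and a response at third, parallels that of Schwarzschild black holes~\cite{Iteanu,Bucciotti,Zhang}. There is one clear difference. Axisymmetric tides leave a Schwarzschild black hole without response at all orders~\cite{Combaluzier,Kehagias}, whereas \eqref{eq:octupole} shows that they deform the screened object.

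Some questions remain. For odd $d\geq5$ and $\ell>d$, we have established the cubic response in the presence of the lowest resilient tide, but not for a tide of degree $\ell$ alone. We have not assigned finite parts to the running quadratic coefficients, since these depend on a subtraction scheme. Finally, the magnetic susceptibilities of a Born-Infeld charge also have zeros~\cite{BBB1}. They lie outside the electrostatic sector and need a separate non-linear calculation.

\appendix

\section{Radial integrals}
\label{app:radial}

For a resilient mode with $e=e[p]$, the linear equation reads
\be
\ps p=e-d\,yp,\qquad\ps e=-mye+(\lambda z+N)p .
\ee
We also have $\ps y=mz$ and $\ps z=2myz$. The relations below follow from $\av{\mD f}=0$.

Taking $f=pe$, $zpe$ and $yzp^2$ gives, respectively,
\begin{gather}
\av{e^2}=-NI_0-\lambda I_1,\qquad\av{ze^2}=-NI_1-\lambda I_2-2m\av{yzpe},\nonumber\\
2\av{yzpe}=-(2m-1)I_1-(3m-1)I_2 .
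\end{gather}
Hence
\be
\av{e^2}=-NI_0-\lambda I_1,\qquad\av{ze^2}=m(m-2)I_1+(3m^2-m-\lambda)I_2 .
\label{eq:e2}
\ee

The monic Gegenbauer polynomials obey $yp_n=p_{n+1}+\gamma_np_{n-1}$, with
\be
\gamma_n=\frac{n(n+2g-1)}{4(n+g)(n+g-1)} .
\ee
Therefore $\xi=1-\gamma_n-\gamma_{n+1}$. Since $g>1$, we have $0\leq\gamma_n<1/4$ and $\gamma_{n+1}>0$, so $1/2<\xi<1$. For $g=7/4$ and $\ell=2n+3$, this gives $\xi=(2\lambda+3)/(4\lambda-15)$.

From here on $d=3$. Let $X_k=\av{yz^kp^3e}$ and $H_k=\av{z^kp^2e^2}$. The choices $f=yz^kp^4$ and $f=z^kp^3e$, with $k=0,1$, give
\begin{align}
4X_0&=7J_0+5J_1,&3H_0&=6X_0-6J_0-\lambda J_1,\nonumber\\
4X_1&=3J_1+J_2,&3H_1&=2X_1-6J_1-\lambda J_2 .
\end{align}
The choice $f=pe^3+2yp^2e^2$ gives $\av{e^4}=(6-3\lambda)H_1-8H_0-4\lambda X_1-24X_0$. Thus
\begin{align}
H_1&=-\frac32J_1+\frac{1-2\lambda}6J_2,\nonumber\\
\av{e^4}&=-54J_0+\Big(\frac{25}6\lambda-59\Big)J_1+\Big(\lambda^2-\frac72\lambda+1\Big)J_2 .
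\label{eq:four}
\end{align}

Direct differentiation shows that $D\big[e^2+ype-(\lambda z+2)p^2\big]=12(\lambda-2)p^2$. It follows that
\be
\av{zp^2D^{-1}p^2}=\frac{H_1+X_1-\lambda J_2-2J_1}{12(\lambda-2)}=\frac{(5-16\lambda)J_2-33J_1}{144(\lambda-2)} .
\label{eq:Dinv}
\ee
Finally, $Dp^2=(2\lambda-12)p^2+8zp'^2$, and integration by parts gives $\lambda J_1=\av{zp^3Dp}=12J_1-12\av{z^2p^2p'^2}$. Combining the two,
\be
\av{zp^2Dp^2}=\Big(\frac43\lambda-4\Big)J_1 .
\label{eq:pDp}
\ee

\section{Angular sums}
\label{app:angular}

Let $C_\ell$ be the zonal harmonic of degree $\ell$, normalised to one at the pole. The addition theorem says that the average of $Z(\hat n)Z(\hat n')$ over an orthonormal basis of degree $\ell$ is $C_\ell(\hat n\cdot\hat n')$. For a normalised $Y$ of degree $\ell'$, the average of the squared norm of $(YZ)_L$ is therefore the coefficient $G_L$ in
\be
C_{\ell'}C_\ell=\sum_LG_LC_L .
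\ee
Evaluating this identity and its Laplacian at the pole gives $\sum G_L=1$ and $\sum G_L\lambda_L=\lambda_{\ell'}+\lambda_\ell$.

In $d=3$ we use an identity of Din~\cite{Din,AKR}. If $\ell+\ell'+k$ is odd and $|\ell-\ell'|<k<\ell+\ell'$, then $\int_{-1}^1P_\ell P_{\ell'}Q_k\,\dd x=0$, where $Q_k$ is the Legendre function of the second kind. For odd $L+k$ one has $\int_{-1}^1P_LQ_k\,\dd x=2/[L(L+1)-k(k+1)]$. The identity is thus equivalent to
\be
\sum_L\frac{G_L}{k(k+1)-L(L+1)}=0 .
\label{eq:din}
\ee
The case $\ell'=3$, $k=\ell$ gives $\sigma=0$.

For general $d$ we set $\ell'=d\leq\ell$, $a=(d-2)/2$ and $\nu=\ell+a$. Dougall's linearisation formula (Eq.~18.18.22 of \cite{DLMF}) gives, for $L=\ell+j$ with $j=-d,-d+2,\dots,d$,
\be
G_{\ell+j}=c_j\,(\nu+j)\,\frac{\Gamma\big(\ell+\frac{j-d}2+a\big)}{\Gamma\big(\ell+\frac{j-d}2+1\big)}\,
\frac{\Gamma\big(\ell+\frac{j+d}2+2a\big)}{\Gamma\big(\ell+\frac{j+d}2+a+1\big)},\qquad c_j=c_{-j}>0 .
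\label{eq:dougall}
\ee
For odd $d$ the value $j=0$ does not occur. Since $\lambda_{\ell+j}-\lambda_\ell=j(2\nu+j)$,
\be
\sigma=-\sum_{j>0}\frac1j\left[\frac{G_{\ell+j}}{2\nu+j}-\frac{G_{\ell-j}}{2\nu-j}\right].
\ee
When $d\geq5$ we have $a>1$, so both ratios of Gamma functions in \eqref{eq:dougall} increase with $j$. So does $(\nu+j)/(2\nu+j)$. Every bracket is then positive, and $\sigma<0$.

\end{document}
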